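\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{paso}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fg}{\mathfrak F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\toba}{\mathscr B}
\newcommand{\ot}{\otimes}
\newcommand{\trid}{\triangleright}
\newcommand{\id}{\operatorname{id}}
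\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ydG}{{}^{\ku G}_{\ku G}\mathcal{YD}}

\begin{document}

\title[Nichols algebras of infinite rank over groups]{On Nichols algebras of infinite rank over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Yetter-Drinfeld module over any group and any field is a locally finite braided vector space if its Nichols algebra has finite Gelfand-Kirillov dimension. This answers, for all braidings arising from groups, a question of Andruskiewitsch, Angiono and Heckenberger, who had settled the abelian case. For general braidings the answer is negative. We also show that the Gelfand-Kirillov dimension, when finite, is attained on a finite-dimensional braided subspace supported on finite conjugacy classes. In particular, an infinite finitely generated rack carries no Nichols algebra of finite Gelfand-Kirillov dimension, and over a torsion-free group every such Nichols algebra comes from an abelian subgroup.
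\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras enter the classification of pointed Hopf algebras of finite Gelfand-Kirillov dimension, $\GK$ from now on, through the lifting method \cite{AS}. Most results on their growth assume that the rank is finite, see \cite{triang,AAM,AHV,AGI}. Over an infinite group, this assumption leaves out every Yetter-Drinfeld module supported on an infinite conjugacy class. One would like to know whether anything essentially new happens there.

Let $\ku$ be a field, $G$ a group and $V\in\ydG$. We impose no restriction on $\ku$, $G$ or $\dim V$. A braided vector space is \emph{locally finite} if each of its finite-dimensional subspaces lies in a finite-dimensional braided subspace. In that case its Nichols algebra is a filtered union of Nichols algebras of finite rank, which determine its relations and its $\GK$. Thus the reduction to finite rank depends on the following problem, posed in \cite[Question 1]{inf} for arbitrary braided vector spaces.

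\begin{question}
Does $\GK\toba(V)<\infty$ force $V$ to be locally finite?
\end{question}

A positive answer was given in \cite[Theorem 3.7]{inf} for $G$ abelian and $\ku$ algebraically closed of characteristic $0$, using classification results in diagonal type. Our main result settles the Question for all groups and all fields. Let $G_V$ be the (normal) subgroup of $G$ generated by $\supp V$.

\begin{theorem}\label{th:main}
Let $V\in\ydG$ with $\GK\toba(V)<\infty$ and let $\Gamma$ be a finitely generated subgroup of $G_V$. Then
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:centre} the center of $\Gamma$ has finite index;
\item\label{it:action} the action of $\Gamma$ on $V$ is locally finite.
\end{enumerate}
In particular, $V$ is a locally finite braided vector space.
\end{theorem}

This is a statement of Burnside type: it implies that finitely many elements of finite order in $\supp V$ generate a finite group. The difficulty is already visible when $\GK\toba(V)=0$. Then all long words in finitely many elements of $V$ vanish, so there is no growth to estimate. Nor is it enough to inspect one subalgebra at a time, see Example \ref{ex:braid}.

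Our second result locates the part of $V$ that is responsible for the growth.

\begin{theorem}\label{th:decomposition}
Let $V\in\ydG$ with $\GK\toba(V)<\infty$. Then $V=V'\oplus V''$ in $\ydG$, where
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:finite-part} $\supp V'$ is finite, and $\GK\toba(V)=\GK\toba(U)$ for some finite-dimensional braided subspace $U$ of $V'$;
\item\label{it:nil-part} $\toba(V'')$ is a filtered union of finite-dimensional Nichols algebras.
\end{enumerate}
\end{theorem}

Some consequences are drawn in Section \ref{sec:applications}. If $G$ is torsion-free and $\GK\toba(V)<\infty$, then $G_V$ is abelian, so the classification over all torsion-free groups reduces to the one over abelian groups. Over a non-abelian free group, or an infinite finitely generated simple group, the braiding of such a $V$ is the flip. An infinite finitely generated rack gives infinite $\GK$ for every cocycle. We also obtain a formula for the $\GK$ of bosonizations that needs no finite generation.

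Besides \cite{inf}, the closest antecedents are the study of the infinite dihedral group in \cite{Zhang} and the following result from \cite[\S 2.2]{A-nilpotent}: if $G$ is finitely generated and $\supp V$ is an infinite conjugacy class, then the bosonization $\toba(V)\#\ku G$ has infinite $\GK$. The proof of the latter uses Gromov's theorem, and conjugation by group-likes to produce many elements of $V$ from finitely many generators. This is not possible inside $\toba(V)$, which may indeed have finite $\GK$ in that situation.

The proof of Theorem \ref{th:main} uses neither Gromov's theorem nor any classification. We first exhibit words whose presence forces infinite $\GK$, and deduce that any two elements of $\supp V$ commute after raising one of them to a power (\S \ref{subsec:words}). Next we show that all large enough subalgebras generated by finitely many homogeneous elements of $V$ are finite modules over a fixed one; the degrees of the module generators form finite subsets of $G$ with an exchange property (\S \ref{subsec:dominant}). The central step is a finiteness criterion for groups having many such subsets (\S \ref{subsec:criterion}).

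Some hypothesis on the braiding is necessary. In \S \ref{subsec:counterexamples} we show that \cite[Questions 1 and 2]{inf} have negative answers for general braided vector spaces, and that in positive characteristic local finiteness fails even for Yetter-Drinfeld modules over a polynomial Hopf algebra. We do not know whether it holds for Yetter-Drinfeld modules over every Hopf algebra in characteristic $0$. Nor do we classify the pieces of finite rank to which our theorems reduce the problem.

\section{Preliminaries}

\subsection{Conventions}\label{subsec:conventions}
We write $\I_{a,b}=\{a,a+1,\dots,b\}$ and $\I_b=\I_{1,b}$. In a group, $g\trid h=ghg^{-1}$. The center of a group $\Gamma$ is $Z(\Gamma)$. We use \cite{KL} for the Gelfand-Kirillov dimension and \cite{HS} for Nichols algebras.

An object of $\ydG$ is a $G$-module $V=\oplus_{g\in G}V_g$ with $h\cdot V_g=V_{h\trid g}$. The braiding is $c(x\ot y)=g\cdot y\ot x$ for $x\in V_g$. Lower indices, and the words \emph{graded}, \emph{homogeneous} and \emph{support}, refer to the grading by $G$ unless we say otherwise. Upper indices refer to gradings by $\N_0$, and $\cH_M$ denotes the corresponding Hilbert series of $M$.

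We have $\toba(V)=T(V)/\cJ(V)$, where $\cJ(V)$ is the largest coideal of $T(V)$ contained in $\oplus_{n\ge2}T^n(V)$. Its $n$-th component is the kernel of the quantum symmetrizer. A surjection $V\to W$ in $\ydG$ induces a surjection $\toba(V)\to\toba(W)$, and a braided subspace $U$ of $V$ generates a subalgebra isomorphic to $\toba(U)$.

For $Y\subseteq G$ we set $V_Y=\oplus_{g\in Y}V_g$. A \emph{subrack} is a possibly empty subset $Y\subseteq\supp V$ that is stable under conjugation by the subgroup $\langle Y\rangle$. Then $V_Y$ is a Yetter-Drinfeld module over $\langle Y\rangle$, hence a braided subspace of $V$.

An invertible operator, or a linear action of a group, is \emph{locally finite} if every vector lies in a finite-dimensional stable subspace. Finitely many commuting locally finite operators generate a group that acts locally finitely. A group acts locally finitely as soon as a subgroup of finite index does.

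Finally, let $\theta_V$ be the automorphism of $V\in\ydG$ given by $\theta_V(x)=g\cdot x$ for $x\in V_g$. If $x\in V_g$ and $y\in W_h$, then $c^2(g\cdot x\ot h\cdot y)=gh\cdot x\ot gh\cdot y$. That is,
\begin{align}\label{eq:ribbon}
\theta_{V\ot W}=c^2\,(\theta_V\ot\theta_W)=(\theta_V\ot\theta_W)\,c^2,
\end{align}
the second equality by naturality of $c$.

\subsection{Subalgebras generated in degree one}
Given $f\in V^*$, let $\partial_f$ be the endomorphism of $\toba(V)$ obtained by applying $f\ot\id$ to the component of the comultiplication in $V\ot\toba(V)$. If $x_k\in V_{g_k}$, $k\in\I_n$, then
\begin{align}\label{eq:derivation}
\partial_f(x_1\cdots x_n)=\sum_{k\in\I_n}f(g_1\cdots g_{k-1}\cdot x_k)\;x_1\cdots x_{k-1}x_{k+1}\cdots x_n.
\end{align}
Consequently, for $a\in\toba(V)_w$ and $x\in V_g$,
\begin{align}\label{eq:leibniz}
\partial_f(ax)&=\partial_f(a)\,x+f(w\cdot x)\,a,&
\partial_f(xa)&=f(x)\,a+x\,\partial_{f\circ g}(a).
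\end{align}
If $f$ vanishes on all $V_g$ with $g\neq t$, then $\partial_f$ maps $\toba(V)_w$ to $\toba(V)_{t^{-1}w}$.

Let $\Fg(V)$ be the set of finite-dimensional graded subspaces of $V$. These need not be braided subspaces. For $U\in\Fg(V)$, let $K(U)$ be the subalgebra of $\toba(V)$ generated by $U$. It is graded by $G$ and by $\N_0$, and $\Delta(K(U))\subseteq\toba(V)\ot K(U)$. In particular $K(U)$ is stable under all the $\partial_f$. Clearly
\begin{align*}
\GK\toba(V)=\sup_{U\in\Fg(V)}\GK K(U).
\end{align*}
For finite racks, subalgebras of this kind are studied in \cite{BLM,HSch}. If $U_0\subseteq U$ belong to $\Fg(V)$, then we consider the right $K(U)$-module
\begin{align*}
C(U,U_0)=K(U)/U_0K(U),
\end{align*}
which inherits both gradings. The next Lemma is an instance of the freeness theorems for coideal subalgebras, cf. \cite[\S 6.3]{HS}. We include the short proof.

\begin{lemma}\label{lem:free}
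Let $(m_i)$ be $\N_0$-homogeneous elements of $K(U)$ that lift a basis of $C=C(U,U_0)$. Then $(m_i)$ is a basis of the left $K(U_0)$-module $K(U)$. Hence $\cH_{K(U)}=\cH_{K(U_0)}\,\cH_{C}$.
\end{lemma}

\begin{proof}
The $m_i$ generate, by induction on the degree. Let $\pi:K(U)\to C$ be the projection and $\varphi=(\id\ot\pi)\Delta:K(U)\to\toba(V)\ot C$. If $u\in U_0$ and $m\in K(U)$, then $(1\ot u)\Delta(m)\in\toba(V)\ot U_0K(U)$, so $\varphi(um)=(u\ot1)\varphi(m)$. Thus $\varphi$ is $K(U_0)$-linear. Also, if $m\in K(U)^n$, then
\begin{align*}
\varphi(m)\in1\ot\pi(m)+\sum_{k<n}\toba(V)\ot C^k.
\end{align*}
Suppose that $\sum_ia_im_i=0$ with $a_i\in K(U_0)$ not all zero. Let $n$ be the largest degree of an $m_i$ with $a_i\ne0$. The component of $\varphi(\sum_ia_im_i)$ in $\toba(V)\ot C^n$ is the sum of the $a_i\ot\pi(m_i)$ with $m_i$ of degree $n$. This is not zero, a contradiction.
\end{proof}

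\subsection{A subquotient}
The following argument is familiar in diagonal type, cf. \cite{diag}.

\begin{lemma}\label{lem:subquotient}
Let $M,N\in\ydG$ and let $W=(\id-c^2)(M\ot N)$, a subobject of $M\ot N$. Then $\GK\toba(W)\le\GK\toba(M\oplus N)$.
\end{lemma}

\begin{proof}
The Hopf algebra $R=\toba(M\oplus N)$ is $\N_0^2$-graded, with $M$ in degree $(1,0)$ and $N$ in degree $(0,1)$. Let $\mu:M\ot N\to R^{(1,1)}$ be the braided commutator and let $P$ be its image. For $\xi\in M\ot N$,
\begin{align}\label{eq:commutator}
\Delta(\mu(\xi))=\mu(\xi)\ot1+1\ot\mu(\xi)+(\id-c^2)(\xi).
\end{align}
Hence a component of $\Delta$ gives a surjection $P\to W$ in $\ydG$.

Let $L$ be the subalgebra of $R$ generated by $P$. We grade the braided tensor product algebra $R\ot R$ by $\Z$, putting $R^{(i,j)}\ot R$ in degree $i-j$. By \eqref{eq:commutator}, $\Delta(L)$ lies in degrees $\geq 0$. Therefore the component of degree $0$ of $\Delta$ is an algebra map $\Delta_0:L\to L\ot L$, and $\Delta_0(z)=z\ot1+1\ot z$ for $z\in P$. So the kernel of $T(P)\to L$ is a coideal, contained in $\oplus_{n\ge2}T^n(P)$. We get surjective algebra maps $L\to\toba(P)\to\toba(W)$.
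\end{proof}

\subsection{Three facts on groups}
We shall use these classical results.

\begin{enumerate}[leftmargin=*,label=\rm{(G\arabic*)}]
\item\label{G:dietzmann} (Dietzmann, \cite[14.5.7]{Rob}). A finite subset of a group that is stable under conjugation and consists of elements of finite order generates a finite subgroup.

\item\label{G:schur} (Schur, \cite[10.1.3, 10.1.4]{Rob}). If $Z(\Gamma)$ has finite index $n$ in $\Gamma$, then $\gamma\mapsto\gamma^n$ is a homomorphism $\Gamma\to Z(\Gamma)$, and $[\Gamma,\Gamma]$ is finite.

\item\label{G:neumann} (Neumann, \cite[Lemma 2.3]{Neu}). If $\Gamma$ acts on a set without finite orbits, and $A$, $B$ are finite subsets, then $\gamma A\cap B=\emptyset$ for some $\gamma\in\Gamma$.
\end{enumerate}

\section{Local finiteness}

The algebra $K(U)$ may be finite-dimensional although $U$ generates a braided subspace of infinite dimension.

\begin{example}\label{ex:braid}
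Let $G=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$. Let $V$ have a basis $(x_t)$ indexed by the conjugacy class of $\sigma_1$, with $x_t\in V_t$ and $\sigma_i\cdot x_t=-x_{\sigma_i\trid t}$. Set $x=x_{\sigma_1}$ and $y=x_{\sigma_2}$. A braided subspace containing $x$ and $y$ contains the independent vectors $\sigma_1^k\cdot y$, $k\in\N_0$. But $x^2=y^2=0$, and by \eqref{eq:derivation} each $\partial_f$ sends both $xyx$ and $yxy$ to $f(x)yx+f(y)xy$. Thus $xyx=yxy$, and $\dim K(\ku x\oplus\ku y)\le6$.
\end{example}

Accordingly, the arguments below compare the algebras $K(U)$ as $U$ varies.

\subsection{Words with independent inversions}\label{subsec:words}
Let $(x_1,\dots,x_n)$ be a word with $x_k\in V_{g_k}$. Its \emph{inversions} are the vectors
\begin{align*}
v_k=g_1\cdots g_{k-1}\cdot x_k,\qquad k\in\I_n,
\end{align*}
that appear in \eqref{eq:derivation}. The degree of $v_k$ is $t_k=w_kw_{k-1}^{-1}$, where $w_k=g_1\cdots g_k$ and $w_0=1$. For a reduced word in a Coxeter group these are the usual inversions, which underlie the appearance of nil-Coxeter algebras inside Nichols algebras \cite{MS,Baz}. Compare also with the inverted orbits of \cite{BE}, and with the use of skew-derivations in \cite[\S 2.2]{A-nilpotent}. The point of the next Lemma is that a bounded number of inversions can be omitted at the price of a bounded enlargement of the alphabet.

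\begin{lemma}\label{lem:words}
Let $U\in\Fg(V)$. Assume that for every $n\in\N$ there is a word of length $n$ in homogeneous elements of $U$ whose inversions are linearly independent. Then $\GK\toba(V)=\infty$.
\end{lemma}

\begin{proof}
Fix such a word $(x_1,\dots,x_n)$. Let $J\subseteq\I_n$. For $j\in\I_n$, let $e_j$ be the product, in increasing order, of the $g_i$ with $i<j$ and $i\notin J$. We set
\begin{align*}
y_j&=e_j\cdot x_j\quad(j\in J),& a_J&=\prod_{j\in J}y_j\in\toba(V),
\end{align*}
again in increasing order. The degree of $y_j$ is $h_j=e_j\trid g_j$. We have $h_je_{j+1}=e_jg_j$ if $j\in J$, and $e_{j+1}=e_jg_j$ if $j\notin J$. By induction on $j$,
\begin{align*}
\Big(\prod_{i\in J,\,i<j}h_i\Big)\,e_j=g_1\cdots g_{j-1}.
\end{align*}
Hence the inversions of the word $(y_j)_{j\in J}$ are the $v_j$, $j\in J$.

Choose $f_i\in V^*$ with $f_i(v_j)=\delta_{ij}$ and write $\partial_i=\partial_{f_i}$. Since $y_j$ depends only on $J\cap\I_j$, \eqref{eq:derivation} gives
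\begin{align*}
\partial_i(a_J)&=0\quad\text{if }i\notin J,&
\partial_i(a_J)&=a_{J-\{i\}}\quad\text{if }i=\max J.
\end{align*}
For $I=\{i_1<\dots<i_r\}$ put $\partial_I=\partial_{i_1}\cdots\partial_{i_r}$. Then $\partial_I(a_I)=1$, while $\partial_I(a_J)=0$ if $I\neq J$ and the largest element of their symmetric difference lies in $I$. By triangularity, the $a_J$ are linearly independent.

Now fix $m\in\N$. Let $U_m\in\Fg(V)$ be the sum of the subspaces $e\cdot U$, where $e$ runs over the products of at most $m$ elements of $\supp U$. If $|J|=n-m$, then $a_J\in K(U_m)$. Therefore $\dim K(U_m)^{n-m}\ge\binom nm$ for all $n\ge m$, and $\GK K(U_m)\ge m+1$. As $m$ is arbitrary, the Lemma follows.
\end{proof}

Constant words give the following fact, cf. Step 2 in the proof of \cite[Theorem 3.7]{inf}.

\begin{coro}\label{cor:theta}
If $\GK\toba(V)<\infty$, then $\theta_V$ is locally finite.
\end{coro}

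\begin{proof}
If $x\in V_g$, then the inversions of $(x,\dots,x)$ are $x,g\cdot x,g^2\cdot x,\dots$ By Lemma \ref{lem:words} they are eventually linearly dependent.
\end{proof}

\begin{coro}\label{cor:power}
Assume that $\GK\toba(V)<\infty$ and let $g,h\in\supp V$. Then some positive power of $g$ commutes with $h$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:words}, there is no infinite sequence $(g_k)$, with values in a finite subset of $\supp V$, for which the elements $t_k=w_kw_{k-1}^{-1}$ are pairwise distinct. We apply this twice. Let $w=hg$.

First take the sequence $h,g,h,g,\dots$ Here $w_{k+1}=ww_{k-1}$, so that $t_{k+1}=wt_k^{-1}$. Since two of the $t_k$ coincide, the sequence $(t_k)$ is eventually periodic. As $t_{2k+1}=w^k\trid h$, the set $\langle w\rangle\trid h$ is finite.

We may therefore take the sequence $g_k=w^{-k}\trid h=w^{-(k-1)}g^{-1}w^k$. Now $w_k=g^{-k}w^k$, so that
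\begin{align*}
t_k=g^{-k}wg^{k-1}=g^{-k}\trid h.
\end{align*}
Two of these elements coincide, and the claim follows.
\end{proof}

\subsection{Dominant subspaces}\label{subsec:dominant}

\begin{definition}
We say that $U_0\in\Fg(V)$ is \emph{dominant} if $\dim C(U,U_0)<\infty$ for every $U\in\Fg(V)$ containing $U_0$.
\end{definition}

By Lemma \ref{lem:free}, this means that each such $K(U)$ is a finitely generated left $K(U_0)$-module. In that case $\GK K(U)=\GK K(U_0)$, and so
\begin{align}\label{eq:dominant-GK}
\GK\toba(V)=\GK K(U_0).
\end{align}
Any member of $\Fg(V)$ that contains a dominant subspace is dominant.

\begin{lemma}\label{lem:dominant}
If $\GK\toba(V)<\infty$, then $V$ has a dominant subspace.
\end{lemma}

\begin{proof}
Otherwise there is a chain $0=U_0\subset U_1\subset\dots$ in $\Fg(V)$ with every $C_j=C(U_{j+1},U_j)$ of infinite dimension. Since $C_j^{n+1}=C_j^nU_{j+1}$, no component $C_j^n$ is zero. By Lemma \ref{lem:free}, $\cH_{K(U_j)}(t)\ge(1-t)^{-j}$ coefficientwise. So $\GK K(U_j)\ge j$ for all $j$, a contradiction.
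\end{proof}

The support of $C(U,U_0)$ has the following exchange property.

\begin{lemma}\label{lem:exchange}
Let $U_0\subseteq U$ in $\Fg(V)$ and $F=\supp C(U,U_0)$. If $w\in F$, $g\in\supp U$ and $w\trid g\notin\supp U_0$, then $wg\in F$ or $wg^{-1}\in F$.
\end{lemma}

\begin{proof}
Let $0\ne x\in U_g$ and $t=w\trid g$. Choose $f\in V^*$ that vanishes on $V_s$ for $s\ne t$ and satisfies $f(w\cdot x)=1$. Then $f(U_0)=0$. By the second identity in \eqref{eq:leibniz}, $\partial_f$ preserves $U_0K(U)$, so it acts on $C=C(U,U_0)$. Let $0\ne a\in C_w$. By the first identity,
\begin{align*}
a=\partial_f(ax)-\partial_f(a)x.
\end{align*}
Hence $ax\in C_{wg}$ and $\partial_f(a)\in C_{t^{-1}w}=C_{wg^{-1}}$ are not both zero.
\end{proof}

\subsection{A finiteness criterion for groups}\label{subsec:criterion}
A non-empty finite subset of a group that is stable under right multiplication by a set of generators is the whole group. Lemma \ref{lem:exchange} falls short of this situation in two ways: we cannot choose the sign in $wg^{\pm1}$, and finitely many values of $w\trid g$ are excluded. Both defects can be overcome by multiplying several of the sets $F$.

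\begin{prop}\label{prop:criterion}
Let $\Gamma$ be a group generated by a finite set $S$ and let $Y=\Gamma\trid S$. Assume that
\begin{enumerate}[leftmargin=*,label=\rm{(\Alph*)}]
\item\label{hyp:torsion} there is $m\in\N$ such that $g^m\in Z(\Gamma)$ for all $g\in S$;
\item\label{hyp:exchange} there is a finite set $D\subseteq Y$ such that, for every finite $T\subseteq Y$, some non-empty finite set $F(T)\subseteq\Gamma$ satisfies
\begin{align*}
w\in F(T),\ g\in T,\ w\trid g\notin D\quad\implies\quad\{wg,wg^{-1}\}\cap F(T)\ne\emptyset.
\end{align*}
\end{enumerate}
Then $Z(\Gamma)$ has finite index in $\Gamma$.
\end{prop}

\begin{proof}
Write $Z=Z(\Gamma)$ and $M=m|D|$. By \ref{hyp:torsion}, $g^m\in Z$ for all $g\in Y$.

Let $Y_\infty$ be the union of the infinite conjugacy classes contained in $Y$. Set $S_\infty=S\cap Y_\infty$ and $\Lambda=\langle S_\infty\rangle Z$. The set $Y-Y_\infty$ is finite, so by \ref{G:dietzmann} the normal subgroup $N=\langle Y-Y_\infty\rangle Z$ is finite modulo $Z$. Since $\Gamma=\Lambda N$, the subgroup $\Lambda$ has finite index in $\Gamma$. \emph{We suppose that $\Gamma/Z$ is infinite}; then so is $\Lambda/Z$.

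Fix a finite set $T$ with $S\subseteq T\subseteq Y$. We define recursively
\begin{align*}
F_1&=F(T),& F_j&=F\big((F_{j-1}\cdots F_1)\trid T\big),\quad j\in\I_{2,3m}.
\end{align*}
Let $\cP$ be the non-empty finite set of all $p=(p_1,\dots,p_{3m})\in\Gamma^{3m}$ such that $p_jp_{j-1}^{-1}\in F_j$ for every $j\in\I_{3m}$, where $p_0=1$.

\setcounter{paso}{0}
\begin{paso}\label{step:move}
Let $p\in\cP$, $h\in T$ and $J=\{j\in\I_{3m}:p_j\trid h\notin D\}$. There are signs $\epsilon_j\in\{\pm1\}$, $j\in J$, such that for every $J'\subseteq J$
\begin{align*}
(p_jh^{e_j})_{j\in\I_{3m}}&\in\cP,&\text{where }\ e_j&=\sum_{i\in J',\,i\le j}\epsilon_i.
\end{align*}
\end{paso}

Let $q_j=p_jp_{j-1}^{-1}\in F_j$ and $h_j=p_{j-1}\trid h$. As $p_{j-1}=q_{j-1}\cdots q_1$, the element $h_j$ belongs to the set used to define $F_j$. If $j\in J$, then $q_j\trid h_j=p_j\trid h\notin D$. By \ref{hyp:exchange}, there is a sign $\epsilon_j$ with $q_jh_j^{\epsilon_j}\in F_j$. Now, with $e_0=0$,
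\begin{align*}
(p_jh^{e_j})(p_{j-1}h^{e_{j-1}})^{-1}=q_jh_j^{e_j-e_{j-1}}.
\end{align*}
This is $q_jh_j^{\epsilon_j}$ if $j\in J'$, and $q_j$ otherwise. The Step follows.

\medbreak
To each $p\in\cP$ we attach
\begin{align*}
\omega(p)&=p_{3m}Z\in\Gamma/Z,& O(p)&=\bigcup_{j\in\I_{m+1,2m}}p_j^{-1}\trid D\subseteq Y.
\end{align*}
Observe that $|O(p)|\le M$.

\begin{paso}\label{step:two-moves}
Let $p\in\cP$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{it:advance} If $h\in T-O(p)$, then there is $p'\in\cP$ with $\omega(p')=\omega(p)h$.
\item\label{it:conjugate} For all $h\in T$, with at most $2M$ exceptions, there is $p'\in\cP$ with $\omega(p')=\omega(p)$ and $O(p')=h^{-1}\trid O(p)$.
\end{enumerate}
\end{paso}

The subsums of a family of $m$ signs fill an interval of $m+1$ integers, so they represent every class modulo $m$. In \ref{it:advance}, the set $J$ of Step \ref{step:move} contains $\I_{m+1,2m}$. We take $J'\subseteq\I_{m+1,2m}$ whose signs add up to $1$ modulo $m$.

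In \ref{it:conjugate}, we discard the $h$ that lie in $p_j^{-1}\trid D$ for some $j\in\I_m\cup\I_{2m+1,3m}$. For any other $h$, the set $J$ contains these two intervals. We take $J'=J_1\cup J_3$, where the signs in $J_1\subseteq\I_m$ add up to $1$ and those in $J_3\subseteq\I_{2m+1,3m}$ add up to $-1$, modulo $m$. The resulting $p'$ satisfies $p'_j\in p_jhZ$ for $j\in\I_{m+1,2m}$, and $p'_{3m}\in p_{3m}Z$, as required.

\medbreak
Given $g\in Y$, let $\Omega_g$ be the set of subsets of $Y$ that contain $g$ and have at most $M$ elements.

\begin{paso}\label{step:family}
There are $g\in S_\infty$ and a non-empty $\cO_T\subseteq\Omega_g$ with this property: if $O\in\cO_T$, then $h^{-1}\trid O\in\cO_T$ for all $h\in T$, with at most $2M$ exceptions.
\end{paso}

The non-empty finite set $\omega(\cP)$ is not a union of cosets of the infinite group $\Lambda/Z$. Hence there are $w\in\omega(\cP)$ and $g\in S_\infty$ with $wg\notin\omega(\cP)$. Set
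\begin{align*}
\cO_T=\{O(p):p\in\cP,\ \omega(p)=w\}.
\end{align*}
Every member of $\cO_T$ contains $g$, by Step \ref{step:two-moves} \ref{it:advance}. The stated property is Step \ref{step:two-moves} \ref{it:conjugate}.

\begin{paso}\label{step:limit}
There is a finite set $E\subseteq Y$ that meets $S_\infty$ and satisfies $h\trid E=E$ for all but finitely many $h\in Y$.
\end{paso}

Now we let $T$ vary; notice that $M$ does not depend on $T$. Write the countable set $Y$ as an increasing union of finite sets $T_n\supseteq S$. Passing to a subsequence, we may assume that Step \ref{step:family} provides the same $g$ for all $T_n$. The set $\Omega_g$ is closed in the compact metrizable space $\{0,1\}^Y$, on which $\Gamma$ acts by homeomorphisms. Hence
\begin{align*}
\cO=\bigcap_{n\in\N}\overline{\bigcup_{k\ge n}\cO_{T_k}}
\end{align*}
is a non-empty compact subset of $\Omega_g$.

Let $O\in\cO$, say $O=\lim O_i$ with $O_i\in\cO_{T_{k_i}}$ and $k_i\to\infty$. Any $2M+1$ distinct elements of $Y$ lie in $T_{k_i}$ for large $i$. One of them, say $h$, satisfies $h^{-1}\trid O_i\in\cO_{T_{k_i}}$ for infinitely many $i$, and then $h^{-1}\trid O\in\cO$. We conclude that $h^{-1}\trid O\in\cO$ for all $h\in Y$, with at most $2M$ exceptions.

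Let $s$ be the least cardinality of a member of $\cO$ and let $\cO'=\{O\in\cO:|O|\le s\}$. This set is closed. It is also discrete: if $O\in\cO'$, then the open set of all subsets containing $O$ meets $\cO'$ only in $O$. Thus $\cO'$ is finite. By the preceding paragraph, $h^{-1}\trid\cO'\subseteq\cO'$ for all but finitely many $h\in Y$. We take for $E$ the union of the members of $\cO'$; it contains $g$.

\medbreak
We can now conclude. By \ref{G:neumann}, applied to the action of $\Gamma$ on $Y_\infty$, there is $\gamma\in\Gamma$ such that $\gamma\trid S_\infty$ avoids the finitely many exceptions in Step \ref{step:limit}. Then the subgroup $\gamma\Lambda\gamma^{-1}$, which has finite index, stabilizes the finite set $E$. So every element of $E$ has a finite conjugacy class. This contradicts $E\cap S_\infty\ne\emptyset$.
\end{proof}

\subsection{Local finiteness over an arbitrary group}

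\begin{proof}[Proof of Theorem \ref{th:main}]
Both \ref{it:centre} and \ref{it:action} pass to subgroups. Thus it suffices to consider the groups generated by finite subsets of $\supp V$.

\setcounter{paso}{0}
\begin{paso}\label{step:centre}
If $S\subseteq\supp V$ is finite, then the center of $\Gamma=\langle S\rangle$ has finite index.
\end{paso}

We check the hypotheses of Proposition \ref{prop:criterion}. Corollary \ref{cor:power} gives \ref{hyp:torsion}. Let $Y=\Gamma\trid S$. Then $V_Y$ is a Yetter-Drinfeld module over $\Gamma$ whose Nichols algebra has finite $\GK$. By Lemma \ref{lem:dominant} it has a dominant subspace $U_0$; let $D=\supp U_0$. Given a finite $T\subseteq Y$, choose $U\in\Fg(V_Y)$ with $U_0\subseteq U$ and $T\subseteq\supp U$. The set $F(T)=\supp C(U,U_0)\subseteq\Gamma$ is finite and contains $1$. It satisfies \ref{hyp:exchange} by Lemma \ref{lem:exchange}.

\begin{paso}\label{step:element}
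Every $g\in\supp V$ acts locally finitely on $V$.
\end{paso}

Let $h\in\supp V$ and $\Upsilon=\langle g,h\rangle$. By Step \ref{step:centre}, $n=[\Upsilon:Z(\Upsilon)]$ is finite. It is enough to show that $g^n$, which preserves $V_h$, is locally finite on $V_h$. We know that $h$ is locally finite on $V_h$, by Corollary \ref{cor:theta}. If $g$ and $h$ are conjugate in $\Upsilon$, then $g^n=h^n$ and we are done.

Otherwise $M=V_{\Upsilon\trid g}$ and $N=V_{\Upsilon\trid h}$ are Yetter-Drinfeld modules over $\Upsilon$ with disjoint supports, so that $M\oplus N$ is a braided subspace of $V$. Let $W=(\id-c^2)(M\ot N)$. By Lemma \ref{lem:subquotient} and Corollary \ref{cor:theta}, the operators $\theta_M$, $\theta_N$ and $\theta_W$ are locally finite. The operators in \eqref{eq:ribbon} commute and preserve $W$, and $\theta_{M\ot N}$ restricts to $\theta_W$. Hence $c^2$ is locally finite on $W$. As $W$ is the image of $\id-c^2$, it follows that $c^2$ is locally finite on $M\ot N$. By \eqref{eq:ribbon} again, so is $\theta_{M\ot N}$.

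Let $0\ne x\in V_g$ and $y\in V_h$. We have shown that the tensors
\begin{align*}
\theta_{M\ot N}^k(x\ot y)=(gh)^k\cdot x\ot(gh)^k\cdot y,\qquad k\in\Z,
\end{align*}
span a finite-dimensional space. Their first factors are not zero, so the vectors $(gh)^k\cdot y$ span a finite-dimensional space too. Thus $(gh)^n$ is locally finite on $V_h$. By \ref{G:schur}, $g^n=(gh)^nh^{-n}$ is a product of two commuting locally finite operators on $V_h$. The Step follows.

\begin{paso}\label{step:group}
If $S\subseteq\supp V$ is finite, then $\Gamma=\langle S\rangle$ acts locally finitely on $V$.
\end{paso}

Let $n=[\Gamma:Z(\Gamma)]$. The central subgroup $A=\langle g^n:g\in S\rangle$ acts locally finitely by Step \ref{step:element}. The group $\Gamma/A$ is generated by the image of the finite set $\Gamma\trid S$, so it is finite by \ref{G:dietzmann}. The Step follows.

\medbreak
Finally, any finite-dimensional subspace of $V$ lies in some $U\in\Fg(V)$. Let $\Gamma=\langle\supp U\rangle$. By Step \ref{step:group}, $\ku\Gamma\cdot U$ is a finite-dimensional Yetter-Drinfeld module over $\Gamma$, hence a braided subspace of $V$.
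\end{proof}

\section{Decompositions}

Here we prove Theorem \ref{th:decomposition}. A dominant subspace need not be stable under $G$, but we shall see that there is a canonical finite set that supports one. We need the following well-known retraction, cf. \cite{MS}.

\begin{lemma}\label{lem:retraction}
Let $Y$ be a subrack. The graded projection $\pi:V\to V_Y$ extends to an algebra map $\rho_Y:\toba(V)\to\toba(V_Y)$. It sends $K(U)$ onto $K(U\cap V_Y)$ for every $U\in\Fg(V)$.
\end{lemma}

\begin{proof}
The braid group permutes the summands $V_{g_1}\ot\cdots\ot V_{g_n}$ of $V^{\ot n}$, and preserves the set of those having all $g_i\in Y$. So $\pi^{\ot n}$ commutes with the quantum symmetrizer, and the algebra map $T(\pi)$ sends $\cJ(V)$ into $\cJ(V_Y)$. The last claim holds because $\pi(U)=U\cap V_Y$.
\end{proof}

Let us call a finite subrack $Y$ \emph{dominant} if $V_Y$ contains a dominant subspace of $V$.

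\begin{lemma}\label{lem:intersection}
The intersection of two dominant subracks is dominant.
\end{lemma}

\begin{proof}
Let $U_i\subseteq V_{Y_i}$, $i\in\I_2$, be dominant subspaces of $V$. Set
\begin{align*}
U'&=(U_1+U_2)\cap V_{Y_1}\supseteq U_1,& U''&=U_2\cap V_{Y_1}\subseteq U'\cap V_{Y_1\cap Y_2}.
\end{align*}
We claim that $U''$ is dominant. The left $K(U_2)$-module $K(U_1+U_2)$ is finitely generated. Applying $\rho_{Y_1}$, we see that $K(U')$ is finitely generated over $K(U'')$. Let $U\in\Fg(V)$ contain $U''$. Since $U'$ is dominant, $K(U+U')$ is finitely generated over $K(U')$, hence over $K(U'')$. By Lemma \ref{lem:free},
\begin{align*}
\cH_{C(U+U',U'')}=\cH_{C(U,U'')}\,\cH_{C(U+U',U)}.
\end{align*}
The left side is a polynomial, and both factors on the right have non-negative coefficients and constant term $1$. So $\dim C(U,U'')<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decomposition}]
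By Theorem \ref{th:main} \ref{it:centre}, every finite subset of $\supp V$ lies in a finite subrack. So dominant subracks exist, by Lemma \ref{lem:dominant}. By Lemma \ref{lem:intersection} there is a smallest one, say $Y$. The group $G$ acts on $\toba(V)$ by algebra automorphisms and permutes $\Fg(V)$; hence it permutes the dominant subracks. Thus $Y$ is stable under conjugation by $G$. Let $Y^c=\supp V-Y$, $V'=V_Y$ and $V''=V_{Y^c}$. Then $V=V'\oplus V''$ in $\ydG$.

Let $U_0\subseteq V'$ be dominant. By Theorem \ref{th:main} \ref{it:action}, the $\langle Y\rangle$-submodule $U$ generated by $U_0$ is a finite-dimensional graded braided subspace of $V'$. It is dominant and $K(U)=\toba(U)$. So \ref{it:finite-part} follows from \eqref{eq:dominant-GK}.

Let $W\in\Fg(V'')$. Then $K(U+W)$ is finitely generated over $K(U)$. Applying $\rho_{Y^c}$, we see that $K(W)$ is finitely generated over $K(0)=\ku$. By Theorem \ref{th:main}, every member of $\Fg(V'')$ lies in one that is a braided subspace. This proves \ref{it:nil-part}.
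\end{proof}

\begin{coro}\label{cor:dichotomy}
If all the conjugacy classes contained in $\supp V$ are infinite, then the following are equivalent:
\begin{enumerate}[leftmargin=*,label=\rm{(\Roman*)}]
\item $\GK\toba(V)<\infty$;
\item $\GK\toba(V)=0$;
\item $\toba(V)$ is a filtered union of finite-dimensional Nichols algebras.
\end{enumerate}
\end{coro}

\begin{proof}
If (I) holds, then $V'=0$ in Theorem \ref{th:decomposition}, whence (III). The implications (III) $\implies$ (II) $\implies$ (I) are clear.
\end{proof}

Thus, on infinite conjugacy classes, every criterion for infinite dimension becomes a criterion for infinite $\GK$.

\begin{example}
Let $\ku=\mathbb C$ and let $G=\bigcup_n\mathbb S_n$ be the finitary symmetric group. Suppose that $1\ne g\in\supp V$; say $g\in\mathbb S_n$ with $n\ge6$. A non-zero element of $V_g$ generates a finite-dimensional Yetter-Drinfeld module over $\mathbb S_n$. By \cite[Corollary 1.2]{FK}, any non-zero such module has a Nichols algebra of infinite dimension. Corollary \ref{cor:dichotomy}, applied to $V_{G\trid g}$, gives $\GK\toba(V)=\infty$.
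\end{example}

\section{Applications and examples}\label{sec:applications}

\subsection{Groups and racks}
Recall that a group is \emph{locally finite} if its finitely generated subgroups are finite.

\begin{coro}\label{cor:groups}
Let $V\in\ydG$ with $\GK\toba(V)<\infty$.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:derived} $[G_V,G_V]$ is a locally finite normal subgroup of $G$.

\item\label{it:torsion-free} If $G$ has no non-trivial locally finite normal subgroup, for instance if $G$ is torsion-free, then $G_V$ is abelian.

\item\label{it:collapse} If in addition $G$ has no non-trivial abelian normal subgroup, then $V=V_1$ and the braiding is the flip. In characteristic $0$, $\toba(V)$ is then a polynomial algebra in finitely many variables.

\item\label{it:simple} If $G=G_V$ is finitely generated and $V$ is simple, then $\dim V<\infty$.
\end{enumerate}
\end{coro}

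\begin{proof}
A finite subset of $[G_V,G_V]$ lies in $[\Gamma,\Gamma]$ for some finitely generated $\Gamma\le G_V$. This group is finite by Theorem \ref{th:main} \ref{it:centre} and \ref{G:schur}. This proves \ref{it:derived}, which implies \ref{it:torsion-free} and \ref{it:collapse}. In \ref{it:simple}, $V$ is generated as a $G$-module by one homogeneous vector, and Theorem \ref{th:main} \ref{it:action} applies.
\end{proof}

The hypotheses of \ref{it:collapse} hold for the non-abelian free groups, the groups $\operatorname{PSL}_n(\Z)$, the infinite finitely generated simple groups and the first Grigorchuk group.

\begin{remark}
Let $\ku$ be algebraically closed and let $G$ be torsion-free and polycyclic-by-finite. If $V$ is semisimple and $\GK\toba(V)<\infty$, then $V$ is of diagonal type. Indeed, $G_V$ is a finitely generated abelian normal subgroup that acts locally finitely. So its homogeneous common eigenvectors span a subobject of $V$ that meets every simple summand.
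\end{remark}

Let $X$ be a rack, $E\neq 0$ a vector space and $\mathbf q:X\times X\to\operatorname{GL}(E)$ a $2$-cocycle, see \cite{AG}. Let $\toba(X,\mathbf q)$ be the Nichols algebra of $\ku X\ot E$ with the braiding $c(xe\ot ye')=(x\trid y)\,\mathbf q_{x,y}(e')\ot xe$.

\begin{coro}\label{cor:racks}
If $X$ has an infinite finitely generated subrack, then $\GK\toba(X,\mathbf q)=\infty$ for every $\mathbf q$.
\end{coro}

\begin{proof}
We may assume that $X$ is infinite and generated by a finite set $S$. The enveloping group $G$ of $X$ is generated by the image of $S$, and $X=G\cdot S$. The braiding comes from the Yetter-Drinfeld structure over $G$ in which $xe$ has degree $x$ and $x\cdot ye'=(x\trid y)\,\mathbf q_{x,y}(e')$. Some $x\in S$ has an infinite orbit, so $xe$ generates a $G$-module of infinite dimension for $e\neq 0$. Now Theorem \ref{th:main} \ref{it:action} applies.
\end{proof}

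\subsection{Braidings that do not arise from groups}\label{subsec:counterexamples}
Let $W$ be a vector space with a basis $(w_i)_{i\in\Z}$ and let $\sigma\in\operatorname{GL}(W)$ be given by $\sigma(w_i)=w_{i+1}$.

\begin{example}
Let $\epsilon\in\{\pm1\}$ and $V=\ku u\oplus W$. For $w,w'\in W$ we set
\begin{align*}
c(u\ot u)&=\epsilon\,u\ot u,& c(u\ot w)&=\sigma(w)\ot u,\\
c(w\ot w')&=-w'\ot w,& c(w\ot u)&=u\ot\sigma^{-1}(w).
\end{align*}
Let $c_0$ be the braiding of diagonal type given by the same formulas with $\id$ instead of $\sigma$. Let $\Phi_n$ be the automorphism of $V^{\ot n}$ that, on a tensor product of basis vectors, applies $\sigma^k$ to each factor in $W$ having exactly $k$ factors $u$ on its left. Then $\Phi_n$ conjugates $c$ into $c_0$ in any two adjacent positions. Hence $c$ is a braiding, $c^2=\id$, and $\Phi_n$ intertwines the two quantum symmetrizers. As $\Phi_n$ fixes the monomials $w_{i_1}\cdots w_{i_r}u^k$, the multiplication $\Lambda(W)\ot\toba(\ku u)\to\toba(V)$ is bijective. Also, $uw=\sigma(w)u$ in $\toba(V)$.

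Let $\epsilon=-1$. Then $\toba(V)=\Lambda(W)\oplus\Lambda(W)u$ has $\GK$ zero, by \cite[Proposition 5.5]{KL}. But a braided subspace containing $u$ and $w_0$ contains $w_i$ for all $i\geq 0$. So \cite[Question 1]{inf} has a negative answer in the generality in which it was posed.

Let $\epsilon=1$ and $\operatorname{char}\ku=0$. The $2^n$ elements $w_0^{e_1}u\,w_0^{e_2}u\cdots w_0^{e_n}u$, $e_i\in\{0,1\}$, are linearly independent. So $\GK\toba(V)=\infty$, whereas $\GK\toba(\ku u)+\GK\toba(W)=1$. This answers negatively \cite[Question 2]{inf}, which asks whether $\GK$ is additive for decompositions with $c^2=\id$ between different summands.
\end{example}

The preceding braidings do not come from Yetter-Drinfeld modules: a subcomodule containing $w_0$ would contain $w_i$ for all $i\le0$. The next one does.

\begin{example}
Assume that $\operatorname{char}\ku=p>0$. Let $H=\ku[y]$ with $y$ primitive, $V_0=\ku u_0\oplus W$ and $V=V_0\oplus\ku u_1$. We let $y$ act by $\sigma$ on $W$ and by $0$ on $u_0$, $u_1$. The coaction is trivial on $V_0$ and sends $u_1$ to $1\ot u_1+y\ot u_0$. Then $V$ is a Yetter-Drinfeld module over $H$. Its braiding satisfies
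\begin{align*}
c(u_1\ot w_i)=w_i\ot u_1+w_{i+1}\ot u_0,
\end{align*}
and is the flip on the remaining pairs of basis vectors. Hence $V$ is not locally finite.

We claim that $\GK\toba(V)=0$. We view $\toba(V)$ as the subalgebra generated by $V$ in the quantum shuffle algebra \cite{Rosso}. The tensors in $V_0$ form a subalgebra $A$, which is an ordinary shuffle algebra. It is commutative, and $a^p=0$ for every $a\in A$ of positive degree; so $\GK A=0$. If $a\in A$, then $au_1$ is the ordinary shuffle of $a$ and $u_1$, while $u_1a$ is the same shuffle plus terms in which $u_1$ has turned into $u_0$. Thus $u_1a-au_1\in A$. Since $u_1^p=0$, the sum $\sum_{i<p}Au_1^i$ is a subalgebra. It contains $\toba(V)$, and it has $\GK$ zero by \cite[Proposition 5.5]{KL}.
\end{example}

\subsection{Hopf algebras with finite $\GK$}
Let $R\#\ku G$ be a coradically graded pointed Hopf algebra with diagram $R$. The equality $\GK R\#\ku G=\GK R+\GK\ku G$ holds when $R$ is finitely generated \cite[Theorem 5.4]{Zhuang}, but not in general \cite[Example 3.4]{inf}. We finish by showing that no finiteness hypothesis is needed when $G$ is generated by the support of $R^1$, and that then only the abelianization of $G$ contributes.

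\begin{coro}
If $G$ is generated by $\supp R^1$, then
\begin{align*}
\GK R\#\ku G=\GK R+\dim_{\Q}\big(\Q\ot_{\Z}G/[G,G]\big).
\end{align*}
\end{coro}

\begin{proof}
We may assume that $\GK R<\infty$. Let $V=R^1$. Then $\toba(V)\subseteq R$, and each $R^n$ embeds into $V^{\ot n}$ as a $G$-module. Let $\Gamma\le G$ be generated by a finite set $S=S^{-1}$ containing $1$. By Theorem \ref{th:main}, $\Gamma$ acts locally finitely on $R$. Hence $R\#\ku G$ is the filtered union of the subalgebras $R_E\#\ku\Gamma$, where $\Gamma$ is as above and $R_E$ is the subalgebra generated by a finite-dimensional $\Gamma$-submodule $E\ni1$ of $R$.

As $[\Gamma,\Gamma]$ is finite, $|S^n|$ lies between two positive multiples of $n^r$, where $r$ is the rank of $\Gamma/[\Gamma,\Gamma]$. From the inclusions
\begin{align*}
(E+\ku S)^n\subseteq E^n\,\ku S^n\subseteq(E+\ku S)^{2n}
\end{align*}
we get $\GK R_E\#\ku\Gamma=\GK R_E+r$. By Corollary \ref{cor:groups} \ref{it:derived}, $\Gamma\cap[G,G]$ is a torsion group, so $r$ is also the rank of the image of $\Gamma$ in $G/[G,G]$. Taking the supremum over $\Gamma$ and $E$ gives the formula.
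\end{proof}

\end{document}
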